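\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\bc}{\mathbf c}
\newcommand{\hgt}{\mathsf h}
\newcommand{\bs}{\backslash}
\renewcommand{\Re}{\operatorname{Re}}

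\begin{document}

\title[The integral representation for $\GSpin\times\GL$]{A direct proof of the Rankin--Selberg integral representation for $\GSpin\times\GL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter proof of the integral representation of Asgari, Cogdell and Shahidi for the partial $L$-function $L^S(s,\pi\times\tau)$ on $\GSpin\times\GL$, in all ranks and for all quasi-split forms. The unramified integrals are evaluated directly, and one determinant identity finishes every case. No local functional equations, uniqueness of Bessel models or invariant theory are used. The continuation of the remaining factors is read off from the global integral. This also covers the non-split archimedean case, which was assumed in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to simplify the proof of the main theorem of Asgari, Cogdell and Shahidi \cite[Theorem 9.1]{ACS}. Let $\pi$ be a globally generic cuspidal representation of a quasi-split general spin group, and let $\tau$ be a cuspidal representation of $\GL_n$. The theorem concerns a period $\cL(\varphi,f_s)$ of a form $\varphi\in\pi$ against an Eisenstein series built from $\tau$. It says that
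\[
\cL(\varphi,f_s)=\frac{L^S(s,\pi\times\tau)}{L^S(2s,\tau,\varrho)}\,R(s),
\]
where $\varrho$ is a twisted exterior or symmetric square, and $R$ is a meromorphic function that can be made holomorphic and nonzero at any given point. The precise statement is Theorem \ref{main}. It locates the poles of $L^S(s,\pi\times\tau)$, which is needed to describe the image of functorial transfer.

For orthogonal groups the integrals go back to Gelbart, Piatetski-Shapiro and Rallis \cite{GPSR}. In their Method A the cusp form lives on the larger of two groups, and in Method B the Eisenstein series does. Ginzburg \cite{G} extended Method A to all small $n$. Soudry \cite{So} and Kaplan \cite{K} extended Method B to all large $n$.

For large $n$ their unramified computation is indirect. It passes from Method B to Method A by means of local functional equations. In the non-split case it also needs a multiplicity one theorem and the formula of Bump, Friedberg and Furusawa \cite{BFF}. The proof in \cite{ACS} follows this route. It uses Ton-That's decomposition of a symmetric algebra for Method A, and the theory of \cite{So,So2} at the infinite places. More recently Yan \cite{Y} has treated the non-Siegel analogues of Method B for $\GSpin$. He reduces their unramified computation to the orthogonal case, and refers to \cite{ACS} for the integrals considered here.

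Our proof differs in two main respects. First, we compute the unramified integral of Method B as it stands. The geometric lemma that unfolds the global integral, applied over the residue field, cuts the inner integral down to a compact set. It can then be evaluated in a Jacquet module of $\tau$. The answer is a determinant, and the sum over the torus is the Cauchy--Binet formula. Method A is a special case of the same sum.

Second, we develop no archimedean theory of the local integrals. We exhibit smooth data for which they have compact support. Continuation, continuity and the passage to $K$-finite data then come from Lapid's general theorem on smooth Eisenstein series. At a non-split real place this step is assumed in the proof of \cite[Theorem 7.1(iii)]{ACS}. Here it needs no separate treatment.

One point in the statement has to be corrected. For non-split even groups \cite{ACS} prints $\varrho=\wedge^2\otimes\omega$. It should be $\Sym^2\otimes\omega$, as the places where the group splits already show, and as in \cite{Y}. Remark \ref{inert} explains the printed formula.

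Several ingredients are borrowed. The unfolding is in substance that of \cite[Chapters 7 and 10]{GRS}, written without matrices. Removing the central character by an unramified twist appears in \cite{E}. The estimate by minors is of the kind used in \cite{JS}, and the test vectors are a weak form of the theory of Kirillov models, used as in \cite{BP}. The averaging in Section \ref{secB} goes back to Rodier \cite{R} and Howe. The bijection with the Jacquet module used there is a special case of a result of \cite{MP}. The non-split value in Step 4 of that section is due to \cite{BFF}; we reprove it by a divisibility argument in the spirit of \cite{CS}. Lemma \ref{cauchy} is a form of Littlewood's identities, and its method of proof is classical (see \cite{BWZ}).

\tableofcontents

\section{Preliminaries}

\subsection{Notation}
Let $k$ be a number field with adele ring $\A$, and let $\psi$ be a nontrivial character of $k\bs\A$. For a unipotent group $U$ we give $[U]=U(k)\bs U(\A)$ volume $1$, and put
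\[
\varphi^{(U,\theta)}(g)=\int_{[U]}\varphi(ug)\theta^{-1}(u)\,du .
\]
In $\GL_j$, let $Z_j$ be the upper unitriangular group, $\bar B_j$ the lower triangular group, and $M_j$ the mirabolic subgroup. On $Z_j$ we write $\psi(z)=\psi(\sum z_{i,i+1})$. The letter $K$ denotes a maximal compact subgroup. Induction is normalized, and vectors are smooth but not necessarily $K$-finite.

\subsection{General spin groups}
For a nondegenerate quadratic space $V$, the group $\GSpin(V)$ is a central extension of $\SO(V)$ by $Z=\GL_1$. The projection is onto on points over a field, and unipotent subgroups lift uniquely. The spinor norm $\nr$ satisfies $\nr(z)=z^2$ on $Z$.

If $Y$ and $Y^*$ are dual isotropic subspaces, we embed $\GL(Y)$ in $\GSpin(V)$ by the unique lift with $\nr=\det$. On diagonal matrices it is given by the standard cocharacters of \cite{ACS}. Let $P_Y$ be the stabilizer of $Y$ and $U_Y$ its unipotent radical. The Lie algebra of $U_Y$ is $Y\wedge Y^\perp$, where $(v\wedge w)z=(w,z)v-(v,z)w$.

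\subsection{Results that we quote}
We use reduction theory, the rapid decrease of cusp forms, and the basic facts on unramified principal series recalled in Section \ref{secU}. We also use the following.
\begin{itemize}
\item[(F1)] (Piatetski-Shapiro, Shalika \cite{Sh}.) Let $\phi$ be a smooth function on $M_{j+1}(k)\bs M_{j+1}(\A)$ whose constant terms along the radicals of the standard maximal parabolic subgroups of $\GL_{j+1}$ vanish. Then
\[
\phi(p)=\sum_{\gamma\in Z_j(k)\bs\GL_j(k)}\phi^{(Z_{j+1},\psi)}(\gamma p).
\]
Also, local Whittaker functionals are unique, so global ones factor.
\item[(F2)] (Lapid \cite[Theorem 2.2]{L}.) Fix a level and $s_0\in\C$, and identify induced spaces by restriction to $K$. For some $e$, the cuspidal Eisenstein series $(s-s_0)^eE(\cdot,f_s)$ is, near $s_0$, a holomorphic family of continuous maps from the Fr\'echet space of smooth sections to functions of a fixed order of moderate growth.
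\item[(F3)] (Dixmier--Malliavin \cite{DM}.) A smooth vector in a Fr\'echet representation of a Lie group $U$ is a finite sum of vectors $\int_U\phi(u)\,uv\,du$, with $\phi\in C_c^\infty(U)$ and $v$ smooth. The $p$-adic analogue is trivial.
\end{itemize}

\section{Unipotent Periods, Embeddings, and the Integrals}\label{secE}

\subsection{Chains}
A \emph{chain} in a quadratic space is a sequence $\bc=(c_1,\dots,c_{j+1})$ of independent, mutually orthogonal vectors, of which exactly the last is anisotropic. Let $A$ be the span of $c_1,\dots,c_j$, and choose $A^*$ orthogonal to $c_{j+1}$. The group $\cP(\bc)=\GL(A)U_A$ acts on the span of $\bc$. This gives an exact sequence
\[
1\longrightarrow C(\bc)\longrightarrow\cP(\bc)\longrightarrow M_{j+1}\longrightarrow1
\]
with $C(\bc)$ unipotent. Let $N(\bc)$ be the preimage of $Z_{j+1}$, and let $\psi_\bc$ be the pullback of $\psi$.

Call $\bc$ \emph{complete} if $(A+A^*)^\perp$ has dimension at most $2$. The pairs $(N(\bc),\psi_\bc)$ with $\bc$ complete are exactly the maximal unipotent subgroups with a generic character. For such $\bc$ and a cusp form $\varphi$, put $W_\varphi=\varphi^{(N(\bc),\psi_\bc)}$. The radicals $U_{\langle c_1,\dots,c_i\rangle}$, $i\le j$, map onto the radicals in (F1). Hence $p\mapsto\varphi^{(C(\bc),1)}(pg)$ is cuspidal on $M_{j+1}$, and
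\begin{equation}\label{fourier}
\varphi^{(C(\bc),1)}(g)=\sum_{\gamma\in Z_j(k)\bs\GL_j(k)}W_\varphi(\gamma g).
\end{equation}

\subsection{The two cases}
Let
\[
V=X\oplus V_1\oplus X^*,\qquad V_1=V_0\perp ky,\qquad H=\GSpin(V),\qquad G=\GSpin(V_0).
\]
Here $X$ and $X^*$ are isotropic and orthogonal to $V_1$, with dual bases $y_i$ and $y_i^*$ for $1\le i\le\ell$. We allow $\ell=0$ and put $y_{\ell+1}=y$. Let $(N,\Psi)$ be the pair attached to the chain $(y_1,\dots,y_{\ell+1})$. It is normalized by $G$. In both cases below, $Y\subset V_0$ is isotropic with basis $e_1,\dots,e_m$ and dual $Y^*\subset V_0$, and $\pi$ is unitary and cuspidal.

\smallskip\noindent\textbf{Case A.} The space $V_0$ is split, $L=Y$ is maximal isotropic in it, and $n=m$. The representation $\pi$ is on $H$, and $W_\varphi$ is taken for $\bc=(e_1,\dots,e_n,y_1,\dots,y_{\ell+1})$. Put
\[
P=P_L\subset G,\qquad N_G=Z_nU_L\subset G,\qquad \X=\exp(X\wedge Y^*),
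\]
and let $\theta=\psi^{-1}$ on $Z_n$.

\smallskip\noindent\textbf{Case B.} The representation $\pi$ is on $G$, and $W_\varphi$ is taken for a complete chain $\bc=(e_1,\dots,e_m,y')$ in $V_0$ with $(y',y')=-(y,y)$. Put
\[
L_1=Y\oplus k(y-y'),\qquad L=L_1\oplus X^*,\qquad L^*=Y^*\oplus k(y+y')\oplus X.
\]
Then $V$ is split, and $L$ is maximal isotropic of dimension $n=m+1+\ell$. We order its basis as $e_1,\dots,e_m,y-y',y_\ell^*,\dots,y_1^*$. Put
\[
P=P_L\subset H,\qquad N_G=N(\bc),\qquad \X=N\cap U_{L^*}.
\]
We have $N=(N\cap P)\ltimes\X$, and $N\cap P$ is the subgroup of $Z_n$ acting trivially on $L_1$. The group $N_G$ acts on $L_1$ through all of $Z_{m+1}$. So $N_G(N\cap P)$ maps onto $Z_n$, and $\psi_\bc^{-1}\Psi$ descends to a generic character $\theta$ of $Z_n$.

\smallskip
These are the embeddings of \cite{ACS}. The rational elements $\beta$ and $\delta_\ell$ used there are absorbed in the choice of $L$ and $\bc$. If $\pi$ is generic for a complete chain of length $j+1$, then Case A covers $1\le n\le j$ and Case B covers $n>j$. In Case B we assume that $V_0$ is not a hyperbolic plane over $k$; then $G$ would be a split torus, for which the integral of \cite{ACS} is not defined.

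\subsection{The integrals}
Let $\omega$ be the character by which $Z(\A)$ acts on $\pi$. Let $\tau$ be a unitary cuspidal representation of $\GL_n(\A)=\GL(L)(\A)$, with Whittaker functional $\Lambda(\phi)=\phi^{(Z_n,\theta)}(1)$. Let $f_s$ be a holomorphic section of $\Ind_P(\tau|\det|^{s-1/2}\otimes\omega^{-1})$. It takes values in $\tau$, and $E(\cdot,f_s)$ is the Eisenstein series of the function $f_s(g;1)=f_s(g)(1)$. Define
\[
\cL(\varphi,f_s)=\int_{Z(\A)G(k)\bs G(\A)}
\begin{cases}
\varphi^{(N,\Psi)}(g)\,E(g,f_s)\,dg&\text{(Case A)},\\
\varphi(g)\,E^{(N,\Psi)}(g,f_s)\,dg&\text{(Case B)}.
\end{cases}
\]

\begin{lem}\label{cont}
At a fixed level, $\cL$ is a meromorphic family of continuous bilinear forms in $(\varphi,f)$. Its poles are poles of the Eisenstein series.
\end{lem}

\begin{proof}
By (F2) it is enough that the first factor decreases rapidly on $G$ modulo $Z$, with bounds continuous in $\varphi$. This is clear in Case B.

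For Case A let $\mu_H(h)$ be the minimum of the heights $\|h^{-1}v\|$ for $0\ne v\in V(k)$, and define $\mu_G$ likewise. On a Siegel set, $\mu^{-1}$ is comparable to the norm on the orthogonal group. For $u\in N(\A)$, $g\in G(\A)$ and $0\neq v\in V_0(k)$, the height of $(ug)^{-1}(y_1\wedge\dots\wedge y_\ell\wedge v)$ is comparable to $\|g^{-1}v\|$. Minkowski's theorem gives $\mu_H(ug)^{\ell+1}\ll\mu_G(g)$. So the rapid decrease of $\varphi$ passes to $\varphi^{(N,\Psi)}$.
\end{proof}

\section{The Basic Identity I (Case B)}

The next lemma holds over any field of characteristic not $2$. We shall use it again over a finite field.

\begin{lem}\label{orbits}
Let $L'$ be in the $H$-orbit of $L$.
\begin{itemize}
\item[(i)] If $L'\cap X\neq0$, then the homomorphism $\sum u_{i,i+1}$ defining $\Psi$ maps $N\cap U_{L'}$ onto the field.
\item[(ii)] If $L'\cap X=0$, then $uL'=L_1'\oplus X^*$ for some $u\in U_X$. Here $L_1'$ is the image of $L'\cap X^\perp$ in $X^\perp/X=V_1$.
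\item[(iii)] The $L'$ in (ii) with $L_1'\not\subset V_0$ form one orbit of $NG$. The stabilizer of $L$ is $Z\cP(\bc)(N\cap P)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $X_i=\langle y_1,\dots,y_i\rangle$. Take $i$ minimal with $L'\cap X\subset X_i$, and take $v\in L'\cap X_i$ outside $X_{i-1}$. The space $L'$ contains no vector of $y_{i+1}+X_i$. For $i<\ell$ this is the choice of $i$, and for $i=\ell$ such vectors are anisotropic. So some $w$ orthogonal to $L'+X_i$ has $(w,y_{i+1})\ne0$. The elements $\exp(t\,v\wedge w)$ lie in $U_{X_i}\cap U_{L'}$, and on them the homomorphism is a nonzero multiple of $t$.

(ii) Isotropic vectors of $L'^\perp$ lie in $L'$. So $L'^\perp\cap X=0$, and $L'$ contains a subspace dual to $X$. The group $U_X$ is transitive on isotropic subspaces dual to $X$.

(iii) Such an $L_1'$ is spanned by $e_1',\dots,e_m',y-y''$, where $(e_1',\dots,e_m',y'')$ is a chain in $V_0$ isometric to $\bc$. By Witt's theorem an element of $\mathrm O(V_0)$ carries $L_1$ to $L_1'$. If $\dim V_0$ is odd, its determinant is $1$, because $L'$ and $L$ lie in the same family. If $\dim V_0$ is even, we can correct it by a reflection fixing $\bc$.

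Finally, if $ug$ fixes $L$, then $g$ fixes $L_1$. This means that $gY=Y$ and $gy'\in y'+Y$, that is, $g\in Z\cP(\bc)$. Then $u\in P$.
\end{proof}

\begin{thm}\label{basicB}
In Case B, for $\Re s\gg0$,
\[
\cL(\varphi,f_s)=\int_{Z(\A)N_G(\A)\bs G(\A)}W_\varphi(g)\int_{\X(\A)}\Lambda(f_s(ug))\Psi^{-1}(u)\,du\,dg .
\]
\end{thm}

\begin{proof}
The Eisenstein series is a sum over the rational subspaces $L'=\gamma^{-1}L$. The term of $L'$ is left invariant under $U_{L'}(\A)$ and cuspidal along $\GL(L')$. Collect the terms into orbits of $(NG)(k)$, and unfold each orbit to its stabilizer.

The orbits in Lemma \ref{orbits}(i) contribute $0$. Next let $L'=L_1'\oplus X^*$ with $L_1'\subset V_0$. If $\ell>0$, then $\exp(X\wedge L_1')\subset N$ is the radical of a proper parabolic subgroup of $\GL(L')$, and $\Psi$ is trivial on it. The contribution vanishes because $\tau$ is cuspidal. If $\ell=0$, then $G\cap U_{L'}$ is the radical of a proper parabolic subgroup of $G$. The contribution vanishes because $\pi$ is cuspidal.

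The remaining orbit gives
\[
\int_{Z(\A)\cP(\bc)(k)\bs G(\A)}\varphi(g)\int_{(N\cap P)(k)\bs N(\A)}f_s(ug;1)\Psi^{-1}(u)\,du\,dg .
\]
Since $C(\bc)\subset U_L$, the inner integral is left invariant under $C(\bc)(\A)$. So we may replace $\varphi$ by \eqref{fourier} and absorb the sum into the outer integral. Lemma \ref{conv} below justifies this. Integration over $[N_G(N\cap P)]$ now produces $\Lambda$, by the definition of $\theta$.
\end{proof}

\section{The Basic Identity II (Case A)}

\begin{thm}\label{basicA}
In Case A, for $\Re s\gg0$,
\[
\cL(\varphi,f_s)=\int_{Z(\A)N_G(\A)\bs G(\A)}\Lambda(f_s(g))\int_{\X(\A)}W_\varphi(ug)\,du\,dg .
\]
\end{thm}

\begin{proof}
Let $U\subset G$ be the radical of $P$, and extend $\Psi$ trivially to $UN$. Unfolding the Eisenstein series gives
\begin{equation}\label{unfoldA}
\cL(\varphi,f_s)=\int_{Z(\A)\GL_n(k)U(\A)\bs G(\A)}\varphi^{(UN,\Psi)}(g)f_s(g;1)\,dg .
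\end{equation}
We have $U\subset C(\bc)\subset UN$. So $\varphi^{(UN,\Psi)}(g)$ is a Fourier coefficient of the cuspidal function $\phi(p)=\varphi^{(C(\bc),1)}(pg)$ on $M_{n+\ell+1}$.

For $0\le i\le\ell$, let $U_i\subset M_{n+\ell+1}$ be the block unitriangular group for the ordered blocks
\[
y_1,\ \dots,\ y_i,\ \{e_1,\dots,e_n,y_{i+1}\},\ y_{i+2},\ \dots,\ y_{\ell+1}.
\]
On $U_i$ let $\Psi(u)$ be $\psi$ of the sum over $j$ of the coefficient of $y_j$ in $uy_{j+1}$. Put $\phi_i=\phi^{(U_i,\Psi)}$. The image of $N$ is $U_\ell$, so $\varphi^{(UN,\Psi)}(g)=\phi_\ell(1)$.

Let $U'=U_i\cap U_{i-1}$. Then $U_i=U'A_i$ and $U_{i-1}=U'B_i$, where $A_i=\Hom(Y,ky_i)$ and $B_i=\Hom(ky_{i+1},Y)$. Both groups normalize $(U',\Psi)$, and $\Psi$ of the commutator identifies $A_i(k)$ with the dual of $[B_i]$. The Fourier expansion along $[B_i]$ therefore reads
\[
\phi^{(U',\Psi)}(p)=\sum_{\alpha\in A_i(k)}\phi_{i-1}(\alpha p).
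\]
Integrating over $[A_i]$ gives $\phi_i(p)=\int_{A_i(\A)}\phi_{i-1}(\alpha p)\,d\alpha$.

Now $\X=A_1\cdots A_\ell$, and (F1) applies to $\phi_0$ on $M_{n+1}$. Hence
\[
\varphi^{(UN,\Psi)}(g)=\int_{\X(\A)}\ \sum_{\gamma\in Z_n(k)\bs\GL_n(k)}W_\varphi(\gamma ug)\,du,
\]
as an iterated integral. Insert this in \eqref{unfoldA}. The result converges absolutely by Lemma \ref{conv}. Since $\GL_n$ normalizes $\X$, we may absorb the sum and integrate over $[Z_n]$.
\end{proof}

Neither theorem assumes that $\pi$ is generic. So $\cL$ vanishes identically unless $\pi$ is $\psi_\bc$-generic, which we assume from now on.

\section{The Euler Product}

\subsection{Convergence}
Over a local field, let $a\in\GL_m$ be diagonal, and write
$\left(\begin{smallmatrix}a&0\\ \xi&1_\ell\end{smallmatrix}\right)\in Z_{m+\ell}\,tK$ with $t$ diagonal. Then
\begin{equation}\label{minors}
|\xi_{ij}|\le|t_{m+i}\cdots t_{m+\ell}|,\qquad |a_i|\le|t_i|\,|t_{m+1}\cdots t_{m+\ell}| .
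\end{equation}
Indeed, $\rho_i=|t_i\cdots t_{m+\ell}|$ is the norm of the exterior product of the rows from the $i$th on. The entry $\xi_{ij}$ is a minor of the rows from the $(m+i)$th on, which gives the first bound. For $i\le m$ we have $\rho_i\ge|a_i\cdots a_m|$ and $\rho_{i+1}\le|a_{i+1}\cdots a_m|\rho_{m+1}$, which gives the second.

Let $e_L$ span $\bigwedge^nL$, and put $\hgt(g)=\|g^{-1}e_L\|^{-1}$. Cusp forms in $\tau$ are bounded. So $f_s(g;1)$ and $\Lambda(f_s(g))$ are $O(\hgt(g)^\sigma)$, where $\sigma$ is $\Re s$ plus a constant.

\begin{lem}\label{conv}
For $\sigma\gg0$, the integrals on the right in Theorems \ref{basicB} and \ref{basicA} converge absolutely when $\Lambda(f_s(\cdot))$ is replaced by $\hgt^\sigma$.
\end{lem}

\begin{proof}
For an adelic vector put $\langle\xi\rangle=\prod_v\max(1,\|\xi\|_v)$. The integral $\int_{\A^j}\langle\xi\rangle^{-M}d\xi$ converges for large $M$. The integral $\int_{\A^\times}\langle a\rangle^{-M}|a|^\sigma d^\times a$ converges for $1<\sigma<M-1$.

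Write $\bc=(c_1,\dots,c_{j+1})$, and let $A$ be as in Section \ref{secE}. A torus element is $at_0$, with $a\in\GL_j$ diagonal and $t_0\in T_0=\GSpin((A+A^*)^\perp)$. It conjugates $\psi_\bc$ to the character with coefficients
\[
\eta=(a_1/a_2,\ \dots,\ a_{j-1}/a_j,\ a_jt_0^{-1}c_{j+1}).
\]
Let $\kappa\in K$. If $W_\varphi(at_0\kappa)\ne0$, the finite part of $\eta$ lies in a fixed compact set. All right derivatives of $W_\varphi$ are bounded, so any polynomial in $\eta_\infty$ times $W_\varphi(at_0\kappa)$ is bounded. The quadratic form takes a fixed nonzero value on $t_0^{-1}c_{j+1}$, so $\langle a_j\rangle\ll\langle\eta\rangle$. Thus for every $M$,
\begin{equation}\label{gauge}
|W_\varphi(at_0\kappa)|\ll\prod_i\langle a_i\rangle^{-M}.
\end{equation}

Now use the Iwasawa decomposition of $G$. In Case A, \eqref{minors} and \eqref{gauge} bound $W_\varphi\bigl(\left(\begin{smallmatrix}a&0\\ \xi&1\end{smallmatrix}\right)\kappa\bigr)$ by a multiple of $\langle\xi\rangle^{-M}\prod\langle a_i\rangle^{-M}$, for every $M$. The other factors are $|\det a|^\sigma$ and fixed powers of the $|a_i|$. So the integral converges.

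In Case B, the number $1$ and the coordinates of $u\in\X$ occur among the coordinates of $u^{-1}e_L$. So $\int_{\X(\A)}\hgt(u)^\sigma du$ converges. As a function of $g\in\GSpin(V_1)(\A)$, the integral $\int_{\X(\A)}\hgt(ug)^\sigma du$ transforms under $P_{L_1}$ by $|\det|^{\sigma-\ell}$. It is therefore $O(\hgt(g)^{\sigma-\ell})$. Finally, $\hgt(at_0)\asymp|\det a|\langle t_0^{-1}y'\rangle^{-1}$. The integral of $\langle t_0^{-1}y'\rangle^{-\sigma}$ over $(Z\bs T_0)(\A)$ converges for large $\sigma$, since almost all its local factors are $1$ or $\sum_{i\in\mathbb Z}q_v^{-|i|\sigma}$. Now apply \eqref{gauge}.
\end{proof}

For pure tensors and $\Re s\gg0$ we obtain
\begin{equation}\label{euler}
\cL(\varphi,f_s)=\prod_v\cL_v(W_v,f_{v,s}),
\end{equation}
where $\cL_v$ is the integral of Theorem \ref{basicB} or \ref{basicA} taken over $k_v$. At almost all places we give the integral points volume $1$.

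\subsection{Test vectors}
Let $F=k_v$ be any completion, and identify groups with their $F$-points.

\begin{lem}\label{bump}
Consider a smooth representation of $M_{j+1}$ or of $\cP(c_1,\dots,c_{j+1})$, Fr\'echet of moderate growth if $F$ is archimedean. Let $\lambda\neq0$ be a continuous functional that transforms under $Z_{j+1}$, or its preimage, by a generic character of $Z_{j+1}$. Then there are vectors $v$ for which $b\mapsto\lambda(bv)$ on $\bar B_j$ is nonnegative, positive at $1$, and supported in an arbitrarily small compact neighbourhood of $1$.
\end{lem}

\begin{proof}
We construct $v_i$ with this property on $\bar B_i$, starting from $\lambda(v_0)=1$. Column $i+1$ provides a polynomial map $u$ from $F^i$ to the unipotent group with
\[
\lambda(b\,u(x)v)=\psi(\xi\cdot x)\lambda(bv)
\]
whenever $b\in\bar B_i$ has last row $\xi$. Write $b=b'\beta(\xi)$, where $b'\in\bar B_{i-1}$ and $\beta(\xi)$ is the identity with its last row replaced by $\xi$. Choose a bump function $\phi$ at $(0,\dots,0,1)$, and set
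\[
w(\xi)=\phi(\xi)\beta(\xi)^{-1}v_{i-1},\qquad v_i=\int_{F^i}u(x)\widehat w(x)\,dx .
\]
The integral converges because the Fourier transform $\widehat w$ is a Schwartz function. Fourier inversion gives $\lambda(bv_i)=\lambda(b\,w(\xi))=\phi(\xi)\lambda(b'v_{i-1})$.
\end{proof}

\begin{prop}\label{test}
Given $s_0$, there are finitely many Whittaker functions $W_i$ and entire smooth sections $f_{i,s}$ such that $\sum_i\cL_v(W_i,f_{i,s})$ extends to an entire function that is nonzero at $s_0$.
\end{prop}

\begin{proof}
In Case A, take $W$ from Lemma \ref{bump} with $j=n+\ell$, and take $v\in\tau$ with $\Lambda(v)=1$. Let $\bar U\subset G$ be the radical opposite to that of $P$. By (F3), $W=\sum_i\int_{\bar U}\phi_i(\bar u)W_i(\cdot\,\bar u)\,d\bar u$. Let $f_{i,s}$ be supported in $P\bar U$, with $f_{i,s}(\bar u)=\phi_i(\bar u)v$. The sum of the local integrals is then the integral of
\[
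W(ub)\,\Lambda(\tau(b)v)\,|\det b|^s
\]
over the closed subgroup $\X\bar B_n$ of $\bar B_{n+\ell}$.

In Case B, take $W$ with $W(1)=1$. Take $v\in\tau$ from Lemma \ref{bump}, applied to $M_{m+1}\subset\GL_n$. The orbit in Lemma \ref{orbits}(iii) is open. So a small submanifold $\Omega\subset NG$ through $1$ maps isomorphically onto an open subset of $P\bs H$. Let $f_s$ be supported in $P\Omega$ and equal to $\phi\cdot v$ on $\Omega$, with $\phi$ a bump function at $1$. The stabilizer of $L$ modulo $ZN_G(N\cap P)$ is $Z_m\bs\GL_m$. Hence the local integral is the integral of
\[
W(bg)\Psi^{-1}(u)\,\phi(ug)\,\Lambda(\tau(b)v)\,|\det b|^s
\]
over $(b,ug)\in\bar B_m\times\Omega$.

In both cases the measure is positive and independent of $s$, and the support is compact. So the integral is entire. If the support is small enough, its real part at $s_0$ is positive.
\end{proof}

\section{The Unramified Integrals}\label{secU}

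Let $F=k_v$ have ring of integers $\cO$, uniformizer $\varpi$ and odd residue cardinality $q$. Assume that $\pi,\tau,\psi,\theta$ are unramified and that $(y,y)$ is a unit. Assume also that the decompositions and bases of Section \ref{secE} are defined over $\cO$ for a self-dual lattice. This holds at almost all places. Let $W$ and $f=f_s$ be spherical, with $W(1)=\Lambda(f(1))=1$. We shall prove that, for $\Re s\gg0$,
\begin{equation}\label{unram}
\cL_v(W,f)=\frac{L(s,\pi\times\tau)}{L(2s,\tau,\varrho)},\qquad
\varrho=\begin{cases}\wedge^2\otimes\omega&\text{if $\pi$ is on an odd group},\\ \Sym^2\otimes\omega&\text{if $\pi$ is on an even group}.\end{cases}
\end{equation}

Write $\omega=\eta^2$ with $\eta$ unramified. Multiply $W$ by $\eta^{-1}\circ\nr$ and $f$ by $\eta\circ\nr$. This replaces $(\pi,\tau)$ by $(\pi\otimes\eta^{-1},\tau\otimes\eta)$ and changes neither side of \eqref{unram}. So we assume that $\omega=1$. In this section $G=\SO(V_0)$ and $H=\SO(V)$.

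\subsection{The Casselman--Shalika formula}
Let $d$ be the Witt index over $F$ of the space that carries $\pi$. There are three types.
\[
\begin{array}{l|c|c|c|c}
\text{type}&\text{dimension}&\text{Satake eigenvalues}&\chi_\lambda\text{ a character of}&\epsilon(x)\\ \hline
\text{odd}&2d+1&t_j^{\pm1}&\Sp_{2d}(\C)&1\\
\text{split}&2d&t_j^{\pm1}&\SO_{2d}(\C)&1-x^2\\
\text{inert}&2d+2&t_j^{\pm1},\,1,\,-1&\Sp_{2d}(\C)&1
\end{array}
\]
Absorb $|\det|^s$ into $\tau$, and call the resulting Satake parameters $x_1,\dots,x_n$. In each type the right side of \eqref{unram} is
\begin{equation}\label{target}
\frac{D(x)}{\prod_{i,j}(1-x_it_j)(1-x_it_j^{-1})},\qquad D(x)=\prod_i\epsilon(x_i)\prod_{i<j}(1-x_ix_j).
\end{equation}

\begin{rem}\label{inert}
In the inert type, the factors from the eigenvalues $\pm1$ cancel the factors $1-x_i^2$ of the symmetric square. So \eqref{target} can also be written with an exterior square, provided that $\pm1$ are deleted from the parameter of $\pi$. This shortened parameter is the $t'_\pi$ of \cite{ACS}.
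\end{rem}

We use \cite[Theorem 5.4]{CS} in two forms. First, $W(\varpi^\lambda)=\delta^{1/2}(\varpi^\lambda)\chi_\lambda(t)$ for dominant $\lambda\in\mathbb Z^d$, and $W(\varpi^\lambda)=0$ otherwise. Here $\delta$ is the modulus character of the Borel subgroup. For $\GL_n$ the characters are the Schur functions $s_\lambda(x)$. Second, on a split group the Jacquet integral of the normalized spherical vector of $\Ind_B\chi$ is
\begin{equation}\label{jacquet}
\prod_{\alpha>0}\bigl(1-q^{-1}\chi(\alpha^\vee(\varpi))\bigr).
\end{equation}
Since $\dim V-\dim V_0=2\ell+1$, a diagonal $a\in\GL(Y)$ satisfies
\begin{equation}\label{modulus}
\delta_H^{1/2}(a)\,|\det a|^{-\ell-1/2}=\delta_G^{1/2}(a).
\end{equation}

\subsection{A determinant identity}
From now on $\lambda$ is a partition with at most $d$ parts. Put $\chi_\lambda^+=\chi_\lambda$, except that in the split type with $\lambda_d>0$ we add the character of $(\lambda_1,\dots,\lambda_{d-1},-\lambda_d)$. Let $n=d+r$ with $r\ge0$. Let $I$ run over the $d$-element subsets of $\{1,\dots,n\}$, with complement $I'$. Define
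\[
b_\lambda(x)=\sum_I\gamma_I\,s_\lambda(x_I)\,D(x_{I'}),\qquad\gamma_I=\prod_{i\in I,\ j\in I'}(1-x_j/x_i)^{-1}.
\]
Without the factors $D(x_{I'})$, this sum is the Laplace expansion of $s_\lambda(x)$.

\begin{lem}\label{cauchy}
For small $|x_i|$, the sum $\sum_\lambda\chi^+_\lambda(t)b_\lambda(x)$ equals \eqref{target}.
\end{lem}

\begin{proof}
Put $\Delta(x)=\prod_{i<j}(x_i-x_j)$, $l_j=\lambda_j+d-j$, $z_j=t_j+t_j^{-1}$ and $w_i=x_i+x_i^{-1}$. Define polynomials $p_l$ by $\sum_lp_l(z)x^l=\epsilon(x)/(1-zx+x^2)$. Weyl's character formula says that $\chi^+_\lambda(t)=\det(p_{l_j}(z_i))/\Delta(z)$. We have
\begin{equation}\label{w}
w_j-w_i=(x_i-x_j)(1-x_ix_j)/(x_ix_j).
\end{equation}
So Laplace expansion and the Vandermonde determinant give
\[
\Delta(x)b_\lambda(x)=\det\bigl[\,x_i^{l_j+r}\ \big|\ \epsilon(x_i)x_i^{r-1}w_i^{h-1}\,\bigr],
\]
with rows $i\le n$ and columns $j\le d$, $h\le r$. In particular $b_\lambda$ is a polynomial. Sum over $l_1>\dots>l_d\ge0$ by the Cauchy--Binet formula:
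\[
\Delta(x)\Delta(z)\sum_\lambda\chi_\lambda^+b_\lambda=\prod_i\epsilon(x_i)x_i^{r-1}\cdot\det\Bigl[\,\frac1{w_i-z_j}\ \Big|\ w_i^{h-1}\Bigr].
\]
The last determinant is the Cauchy--Vandermonde determinant, with value $\Delta(z)\prod_{i<j}(w_j-w_i)/\prod_{i,j}(w_i-z_j)$. Now use \eqref{w} and $x_i(w_i-z_j)=(1-x_it_j)(1-x_it_j^{-1})$.
\end{proof}

\subsection{The local identity in Case A}

\begin{lem}\label{support}
Let $Y\subset V_0$ be isotropic with basis $e_1,\dots,e_m$ over $\cO$. Let $\Phi$ be a right $K$-invariant function on $H$. Suppose that it transforms on the left under $N(e_1,\dots,e_m,y_1,\dots,y_{\ell+1})$ by $\psi(\sum c_iu_{i,i+1})$, where $c_i=1$ for $i>m$. Then $\int_{\exp(X\wedge Y^*)}\Phi(u)\,du=\Phi(1)$.
\end{lem}

\begin{proof}
Write $u=\left(\begin{smallmatrix}1&0\\ \xi&1\end{smallmatrix}\right)\in Z_{m+\ell}\,tK$. If $\Phi(u)\ne0$, then $|t_{m+1}|\le\dots\le|t_{m+\ell}|\le1$. By \eqref{minors}, $\xi$ is integral.
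\end{proof}

\begin{thm}\label{unramA}
Formula \eqref{unram} holds in Case A.
\end{thm}

\begin{proof}
Let $a\in\GL_n$ be diagonal. Lemma \ref{support}, applied to $W(a\,\cdot)$, gives $\int_\X W(ua)\,du=|\det a|^{-\ell}W(a)$. By the Iwasawa decomposition and \eqref{modulus},
\[
\cL_v(W,f)=\sum_\lambda\chi_\lambda(t)s_\lambda(x),
\]
over partitions with at most $n$ parts. Here $n\le d$, and $n<d$ in the split type. Apply Lemma \ref{cauchy} with $r=0$, and set $x_{n+1}=\dots=x_d=0$.
\end{proof}

\subsection{The local identity in Case B}\label{secB}

\begin{thm}\label{unramB}
Formula \eqref{unram} holds in Case B.
\end{thm}

\begin{proof}
Let $\cB(g)=\int_\X\Lambda(f(ug))\Psi^{-1}(u)\,du$, and put $a=\varpi^\lambda$. By the Iwasawa decomposition and Lemma \ref{cauchy}, it suffices to prove
\begin{equation}\label{claim}
\cB(a)=\delta_G^{1/2}(a)\,b_\lambda(x).
\end{equation}
In the split type we need the same value when $\lambda_d$ is replaced by $-\lambda_d$. This follows by interchanging $e_d$ and $e_d^*$ in Step 1.

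\medskip\noindent\textbf{Step 1. Coordinates.}
In the odd and inert types, $Y$ is maximal isotropic in $V_0$. In the split type $m=d-1$, and the complement of $Y+Y^*$ in $V_0$ has a hyperbolic basis $e_d,e_d^*$ over $\cO$. For a suitable unit $c$, the element $\kappa=\exp(c\,e_d^*\wedge y)\in K$ carries the line of $y-y'$ to that of $e_d$. It normalizes $N$, and $\kappa a\in aK$ because $\lambda_d\ge0$. In this type we replace
\[
Y,\ Y^*,\ L,\ L^*,\ f\quad\text{by}\quad Y+Fe_d,\ \ Y^*+Fe_d^*,\ \ \kappa L,\ \ Y^*+Fe_d^*+X,\ \ f(\kappa^{-1}\cdot),
\]
and transport $\theta$ by $\kappa$. View $\cB(a)$ as an integral over $(N\cap P)\bs N$, and conjugate the variable by $\kappa$. This replaces $y$ by $\kappa y\in y+\cO e_d^*$ in the definition of $\Psi$. The new $\X=N\cap U_{L^*}$ fixes $e_d^*$, so the formula for $\cB(a)$ keeps its form.

In all types $L$ now has a basis $e_1,\dots,e_n$. The first $d$ vectors span $Y$, and the last $\ell$ are $y_\ell^*,\dots,y_1^*$. We have $r=\ell$ in the split type and $r=\ell+1$ otherwise. Also $N\cap P=Z_r\exp(X\wedge Y)$, with $Z_r$ in the lower right corner of $\GL_n$. On this group $\theta=\Psi$, except that in the split type $\Psi$ omits the entry $(d,d+1)$. Moving $a$ to the left gives
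\begin{equation}\label{left}
\cB(a)=|\det a|^{-\ell}\int_\X\Lambda(f(au))\Psi^{-1}(u)\,du .
\end{equation}
If $\ell=0$, then $b_\lambda=s_\lambda$ and \eqref{claim} follows from \eqref{modulus}. So let $\ell>0$. We allow $d=0$ in all three types.

Let $\nu=(0,\dots,0,1,2,\dots,\ell)\in\mathbb Z^n$, except that $\nu_d=1$ in the split type when $d>0$. Put $K'=\varpi^\nu K\varpi^{-\nu}$. Let $K_1'$ be the kernel of its reduction modulo $\varpi$. Reductions below refer to the lattice fixed by $K'$. The choice of $\nu$ has three consequences.
\begin{itemize}
\item[(a)] On $N\cap K'$, the character $\Psi$ is inflated from the analogous character of $N(\Fq)$, formed with $\psi(\varpi^{-1}\cdot)$.
\item[(b)] Every root $\alpha$ outside $N$ has $\langle\alpha,\nu\rangle\ge-1$. By the Iwahori factorization, $K_1'=(K_1'\cap N)(K_1'\cap K)$.
\item[(c)] If $d>0$, then $\nu_d=\nu_{d+1}$. So the entry $(d,d+1)$ is integral on $K'$.
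\end{itemize}

\medskip\noindent\textbf{Step 2. The Jacquet module.}
Let $MU\subset\GL_n$ be the standard parabolic subgroup of type $(d,r)$. For $x$ in general position, the Jacquet module $\tau_U$ is a direct sum indexed by the sets $I$. The $I$th summand is the principal series of $M$ with parameters $(x_I,x_{I'})$, twisted by the square root of the modulus character. Let $\Lambda_I$ be its $\theta$-Whittaker functional, pulled back to $\tau$ and normalized by $\Lambda_I(f(1))=1$. Put $J=(U\cap K')(\GL_n\cap K_1')$. We claim that
\begin{equation}\label{exact}
\Lambda(\tau(a)v)=\sum_I\gamma_I\Lambda_I(\tau(a)v)\qquad(v\in\tau^J).
\end{equation}

We may assume that $d>0$. The element $z=\operatorname{diag}(\varpi1_d,1_r)$ acts on the summands by distinct nonzero scalars $\mu_I$. For any $v\in\tau$, the germ at $j=+\infty$ of $\Lambda(\tau(z^j)v)$ depends only on the image of $v$ in $\tau_U$, because $z$ contracts $U$. Hence
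\begin{equation}\label{germ}
\Lambda(\tau(z^j)v)=\sum_I\mu_I^j\gamma_I\Lambda_I(v)\qquad(j\gg0).
\end{equation}
Here uniqueness of Whittaker functionals gives the formula up to constants. The constants come from the spherical vector and the Laplace expansion of $s_{(j^d)}$.

By Jacquet's lemma \cite[Theorem 3.3.3]{C2}, the map $\tau^J\to(\tau_U)^{J\cap M}$ is onto. It is bijective, since by the Bruhat decomposition over $\Fq$ both dimensions are $\binom nd$ times the number of Borel subgroups of $M(\Fq)$. Let $Tv$ be the average of $\tau(z)v$ over $J\cap U$. By the Iwahori factorization of $J$, the operator $T$ preserves $\tau^J$. It corresponds to $z$ under the bijection, so it is diagonalizable with eigenvalues $\mu_I$.

By (c) and $\lambda_d\ge0$, the functional $\Lambda\circ\tau(a)$ is invariant under $J\cap U$. So for $v\in\tau^J$,
\[
\Lambda(\tau(z^ja)v)=\Lambda(\tau(a)T^jv)
\]
is a linear combination of the $\mu_I^j$ for \emph{all} $j\ge0$. Therefore \eqref{germ}, applied to $\tau(a)v$, holds down to $j=0$. This is \eqref{exact}.

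\medskip\noindent\textbf{Step 3. Truncation.}
Give $N\cap K'$ total mass $\operatorname{vol}(\X\cap K')$, and put
\[
f^\sharp(h)=\int_{N\cap K'}f(hu)\Psi^{-1}(u)\,du .
\]
By (a) and (b), $f^\sharp$ is fixed by $K_1'$. We claim that
\begin{equation}\label{supp}
f^\sharp(h)\ne0\ \Longrightarrow\ uh^{-1}L\supset X^*\ \text{ for some }u\in U_X\cap K'.
\end{equation}
The proof applies to any $K$-fixed section induced from $P$.

We may take $h\in K'$. Suppose that the reductions of $h^{-1}L$ and $X$ meet. Lemma \ref{orbits}(i) over $\Fq$ gives $u\in N\cap K'$ with $\Psi(u)\ne1$ and $huh^{-1}\in U_LK_1'$. Then $\Psi(u)f^\sharp(h)=f^\sharp(hu)=f^\sharp(h)$, so $f^\sharp(h)=0$. If the reductions do not meet, then the lattice in $h^{-1}L$ projects onto the lattice in $X^*$, by Nakayama's lemma. The proof of Lemma \ref{orbits}(ii) then works over $\cO$. This proves \eqref{supp}.

For $h\in\X$, the space $L_1'$ attached to $h^{-1}L$ is $L\cap V_1$. So \eqref{supp} gives $uh^{-1}\in N\cap P$, and hence $h\in K'$. Thus $f^\sharp$ vanishes on $\X$ outside $K'$.

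Let $\Lambda'$ be $\Lambda$ or some $\Lambda_I$. Consider the functional $\phi\mapsto\int_\X\Lambda'(\phi(au))\Psi^{-1}(u)\,du$ on the translates of $f$. It converges for $\Re s\gg0$ as in Lemma \ref{conv}, since $\Lambda'(\tau(\cdot)f(1))$ has polynomial growth. It transforms under $N$ by a character. This character is $\Psi$, multiplied in the split type by $\psi(c\,u_{d,d+1})$ for some $c\in\cO$. By (c) it equals $\Psi$ on $N\cap K'$. We may therefore replace $f$ by $f^\sharp/\operatorname{vol}(\X\cap K')$, which gives
\begin{equation}\label{trunc}
\int_\X\Lambda'(f(au))\Psi^{-1}(u)\,du=\Lambda'(f^\sharp(a)).
\end{equation}
For $\Lambda'=\Lambda$ no general position is needed, and we see that $\cB(a)$ is a symmetric Laurent polynomial in $x$. So it is enough to prove \eqref{claim} for $x$ in general position.

\medskip\noindent\textbf{Step 4. The case $d=0$.}
Here the claim is $\cB(1)=D(x)$. The section $f$ is the spherical vector of the principal series of $H$ with parameters $\xi_i=q^{1/2}x_i$.

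In the odd and split types, $N=Z_n\X$ is a maximal unipotent subgroup. So $\cB(1)$ is the quotient of the Jacquet integrals \eqref{jacquet} for $H$ and $\GL_n$. This is the product over the roots in $U_L$, which is $D(x)$.

In the inert type $n=\ell+1$, and $\cB(1)=\int_{\X\cap K'}\Lambda(f(u))\Psi^{-1}(u)\,du$. The integrand is homogeneous in $x$ of degree $\log_q\|u^{-1}e_L\|$. This lies between $0$ and $2\sum\nu_i=n(n-1)$, and it is $0$ only for $u\in K$. So the homogeneous parts of $\cB(1)$ have degrees between $0$ and $\deg D$, and the part of degree $0$ is $1$. It remains to show that $D$ divides $\cB(1)$. By symmetry and \eqref{trunc}, it suffices to show that $f^\sharp=0$ at a general point of the hypersurface $x_{n-1}x_n=1$.

Let $f'$ be the spherical vector with parameters $(\xi_1,\dots,\xi_{n-1},\xi_n^{-1})$. The intertwining operator of the short simple root sends $f'$ to
\[
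\frac{1-q^{-1}\xi_n^{-2}}{1-\xi_n^{-2}}\,f
\]
by \cite[Theorem 3.1]{C1}. So we need only $f'^\sharp=0$. Since $\xi_{n-1}\xi_n=q$, the section $f'$ takes values in a representation $\tau'$ induced from an unramified character of the parabolic subgroup $Q\subset\GL_n$ of type $(1,\dots,1,2)$.

The compact group $G\subset K\cap K'$ fixes $f'^\sharp$. By Lemma \ref{orbits}(iii) it is transitive on the isotropic lines of $V_1$. So by \eqref{supp}, $f'^\sharp$ is supported on $PG(N\cap K')$ and is determined by $f'^\sharp(1)$. This vector is a function on $Q(\Fq)\bs\GL_n(\Fq)$ that transforms under $Z_n(\Fq)$ by a generic character. Since $Q$ is not minimal, each Weyl conjugate of $Q$ contains a simple root subgroup. By the Bruhat decomposition the function is $0$.

\medskip\noindent\textbf{Step 5. Conclusion.}
The vector $f^\sharp(1)$ is fixed by $\GL_n\cap K_1'$ and by $\exp(X\wedge Y)\cap K'$. In the split type these groups generate $J$. In the other types $U$ also contains column $d+1$. That column is supplied by the elements $\exp(e\wedge y')$ with $e\in Y$ integral. They lie in $P\cap G\cap K\cap K'$, so they fix $f^\sharp$. Thus $f^\sharp(1)\in\tau^J$. By \eqref{left}, \eqref{trunc} and \eqref{exact},
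\[
\cB(a)=|\det a|^{-\ell}\sum_I\gamma_I\int_\X\Lambda_I(f(au))\Psi^{-1}(u)\,du .
\]

Let $H'=\SO((Y+Y^*)^\perp)$, so that $\X=(\X\cap H')\exp(X\wedge Y^*)$. The function $\Lambda_I(f(a\,\cdot))$ is left invariant under the radical $U_Y\subset H$. Therefore
\[
\Phi(h)=\int_{\X\cap H'}\Lambda_I(f(auh))\Psi^{-1}(u)\,du
\]
satisfies the hypothesis of Lemma \ref{support}, and the $I$th integral above is $\Phi(1)$.

By induction in stages, the restriction of $\Lambda_I(f(a\,\cdot))$ to $H'$ is $\Lambda_I(f(a))$ times the function $\Lambda\circ f$ of Step 4, with parameters $x_{I'}$. Hence
\[
\Phi(1)=\Lambda_I(f(a))\,D(x_{I'})=\delta_H^{1/2}(a)|\det a|^{-1/2}s_\lambda(x_I)\,D(x_{I'}).
\]
Summing over $I$ and using \eqref{modulus} gives \eqref{claim}.
\end{proof}

\section{The Global $L$-functions}

\begin{thm}\label{main}
Let $\pi$ be a unitary cuspidal representation of $H(\A)$ in Case A, or of $G(\A)$ in Case B, that is globally generic for $\psi_\bc$. Let $\tau$ be a unitary cuspidal representation of $\GL_n(\A)$, and let $\varrho$ be as in \eqref{unram}. Let $S$ be a finite set of places, containing the infinite ones, outside which the assumptions of Section \ref{secU} hold. For pure tensors $\varphi$ and $f_s$ that are normalized and spherical outside $S$,
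\[
\cL(\varphi,f_s)=\frac{L^S(s,\pi\times\tau)}{L^S(2s,\tau,\varrho)}\,R(s),\qquad R(s)=\prod_{v\in S}\cL_v(W_v,f_{v,s}).
\]
The quotient and $R$ both continue meromorphically to $\C$. For every $s_0\in\C$ there are a $K$-finite $\varphi$ and a $K$-finite holomorphic section $f_s$ for which $R$ is holomorphic and nonzero at $s_0$.
\end{thm}

\begin{proof}
For $\Re s\gg0$ the identity follows from \eqref{euler} and Theorems \ref{unramA} and \ref{unramB}. Call the quotient $A(s)$. It is nonzero in this range.

Proposition \ref{test}, applied at each $v\in S$, gives finitely many smooth data with
\[
\sum_i\cL(\varphi_i,f_{i,s})=A(s)R^0(s),
\]
where $R^0$ is entire and $R^0(s_0)\neq0$. By Lemma \ref{cont}, $A$ is meromorphic. Hence so is $R=\cL/A$, for all data.

Fix a level, maximal outside $S$, that contains the $\varphi_i$ and $f_{i,s}$. By Lemma \ref{cont}, near $s_0$ we have an expansion
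\[
\cL/A=\sum_{j\ge-e}(s-s_0)^jR_j,
\]
where the $R_j$ are continuous bilinear forms in $\varphi$ and $f|_K$. If $R_j=0$ for all $j\le0$, then $R^0(s_0)=0$, which is false. So some $R_j$ with $j\le0$ is nonzero. By density it is nonzero on a pair of $K$-finite pure tensors $\varphi$ and $f$.

Let $f_s$ be the flat section through $f$. For these data $R$ has order $-e'\le0$ at $s_0$. Then $\varphi$ and $(s-s_0)^{e'}f_s$ have the required property.
\end{proof}

\begin{cor}
If $L^S(s,\pi\times\tau)$ has a pole at $s_0$ with $\Re s_0\ge1$, then $E(\cdot,f_s)$ has a pole at $s_0$ for some $K$-finite holomorphic section $f_s$.
\end{cor}

\begin{proof}
By \cite{LRS}, the Satake parameters of $\tau_v$ have absolute value at most $q_v^{1/2-1/(n^2+1)}$. So the Euler product $L^S(2s,\tau,\varrho)$ converges absolutely near $s_0$. By Theorem \ref{main} some $\cL(\varphi,f_s)$ has a pole at $s_0$, and Lemma \ref{cont} applies.
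\end{proof}

\end{document}
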